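\documentclass[oneside, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dd}{\,\textup{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of sharp conditional moment bounds]{A short proof of the sharp conditional moment bounds for products of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis and the Generalized Ramanujan Conjecture, Hagen found the order of magnitude of all mixed moments of distinct cuspidal automorphic $L$-functions on the critical line. We give a short proof of this theorem. Both bounds come from one mean square approximation to the right of the critical line. The proof does not split the primes into ranges and needs no earlier moment bound. As a special case it gives a short proof of Harper's bound for the moments of the Riemann zeta function.
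\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the size of an $L$-function on the critical line comes from its moments. For the Riemann zeta function, the Riemann Hypothesis (RH) implies that
\begin{equation}\label{zeta}
\int_1^T|\zeta(\tfrac12+it)|^{2k}\dd t\asymp T(\log T)^{k^2}
\end{equation}
for every fixed $k>0$. On RH, the lower bound, and the upper bound for $k<2$, go back to Ramachandra and to Heath-Brown \cite{HB}. For general $k$, Soundararajan \cite{Sound} came within a factor $(\log T)^\varepsilon$ of the upper bound, and Harper \cite{Harper} removed this factor. Florea's survey \cite{Florea} gives the history, including the unconditional results.

This article concerns the analogue of \eqref{zeta} for products. Given automorphic representations $\pi_1,\dots,\pi_r$ and exponents $k_1,\dots,k_r$, write
$$I(T):=\int_1^T|L(\tfrac12+it,\pi_1)|^{2k_1}\cdots|L(\tfrac12+it,\pi_r)|^{2k_r}\dd t.$$
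Milinovich and Turnage-Butterbaugh \cite{MTB} extended Soundararajan's estimate to $I(T)$. Hagen \cite{Hagen} then obtained the exact order under the Generalized Riemann Hypothesis (GRH) and the Generalized Ramanujan Conjecture (GRC). We give a new proof of his two main theorems, which read as follows.

\begin{thm}\label{lower}
For $1\le\nu\le r$, let $k_\nu>0$ be real, and let $\pi_\nu$ be an irreducible cuspidal automorphic representation of $\textup{GL}(m_\nu)$ over $\mathbb Q$ with unitary central character. Suppose that the $\pi_\nu$ are distinct and that each $L(s,\pi_\nu)$ satisfies GRH and GRC. Then, for large $T$,
$$I(T)\gg T(\log T)^{k_1^2+\dots+k_r^2}.$$
\end{thm}

\begin{thm}\label{upper}
The same hypotheses imply that
$$I(T)\ll T(\log T)^{k_1^2+\dots+k_r^2}.$$
\end{thm}

In \cite{Hagen} the two theorems are proved by different methods. The lower bound follows Heath-Brown and uses Gabriel's convexity theorems, as does the later work \cite{DKM} on shifted moments. The upper bound follows Harper. One starts from Chandee's inequality \cite{Chandee}, cuts the primes into a growing number of ranges, and replaces the exponential of each prime sum by a Taylor polynomial. The squares of primes are treated separately, and an exceptional set is removed using the moment bound of \cite{MTB}. To our knowledge, all earlier proofs of the sharp upper bound for unrestricted exponents split the primes in some such way, even for $\zeta(s)$; see \cite{ABR} for a recent variant.

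None of these steps occurs below. The whole argument consists of two contour shifts, an elementary estimate for multiplicative functions, and the mean value theorem for Dirichlet polynomials. We do use GRH for both bounds, so we do not recover the cases of Theorem~\ref{lower} that have recently been proved without it \cite{GKT,Hagen2}.

\subsection{Proof strategy}
Let $F(s)=\prod_\nu L(s,\pi_\nu)^{k_\nu}$ and $X=T^{1/10}$. Let $F_j$ be the restriction of $F$ to the line $\Re s=\frac12+j/\log X$, and let $S_j$ be a smoothed partial sum of its Dirichlet series, of length $X^2$. We want the size of the mean square norm $\|F_0\|$. A contour shift gives
$$\|F_j-S_j\|\le e^{-j}(\|F_0\|+1),\qquad \|F_j\|\le e^{j}(\|F_0\|+1).$$
Since $\|S_j\|$ is easy to estimate, the case $j=1$ proves Theorem~\ref{lower}.

For Theorem~\ref{upper} we have to return from the $j$th line to the critical line, losing less than the factor $e^j$ that was gained. The error can then be absorbed into the unknown quantity $\|F_0\|$. This is Heath-Brown's plan in \cite{HB}. There the loss is estimated by its worst case, which grows with $k$ and confines the method to $k<2$. The new point here is to let the line depend on $t$. We show that
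$$|F_0(t)|\le e^{j/4+|P_j(t)|}\,|F_j(t)|,$$
where $P_j$ is a Dirichlet polynomial of length $T^{O(1/j)}$ with bounded mean square. For each $t$ we move to the right until $|P_j(t)|\le j/4$. The loss is then at most $e^{j/2}$, whatever the exponents are. Moreover, we only reach the $j$th line if $P_{j-1}(t)$ was large, and this is rare enough to pay for the loss in the main term $S_j$.

Several ingredients are borrowed. Estimating $F_j-S_j$ in mean square by a smoothed Perron integral is Carlson's device \cite[\S7.9]{Titchmarsh}, and a related short proof of the lower bound in \eqref{zeta} was given by Conrey and Ghosh \cite{CG}. Our kernel, the explicit formula attached to it, and the way we eliminate the sum over zeros are Selberg's \cite[\S\S14.20--14.21]{Titchmarsh}. The pointwise inequality is a variant, for the ratio $F_0/F_j$, of the main proposition of \cite{Sound}. Sorting the points $t$ by a stopping index, and detecting a rare event by a high power of a Dirichlet polynomial, are ideas from \cite{Harper} and \cite{RS}.

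Section~\ref{background} lists the classical facts that we quote and proves the estimate for multiplicative functions. Theorems~\ref{lower} and~\ref{upper} are proved in Sections~\ref{lowersec} and~\ref{uppersec}.

\section{Background on automorphic $L$-functions and a coefficient estimate}\label{background}

From now on the hypotheses of Theorem~\ref{lower} are in force and $T$ is sufficiently large. Implied constants may depend on the $\pi_\nu$ and $k_\nu$, but never on $T$, $t$ or $j$. We write $s=\sigma+it$ and
$$\kappa:=\sum_{\nu=1}^r k_\nu^2,\qquad d:=\sum_{\nu=1}^r k_\nu m_\nu,\qquad \|f\|:=\Big(\frac1T\int_T^{2T}|f(t)|^2\dd t\Big)^{1/2}.$$
The mean value theorem \cite{MV} states that, for any complex numbers $g(n)$,
\begin{equation}\label{mvt}
\Big\|\sum_{n\le N}\frac{g(n)}{n^{1/2+it}}\Big\|^2=\Big(1+O\Big(\frac NT\Big)\Big)\sum_{n\le N}\frac{|g(n)|^2}{n}.
\end{equation}

Let $\pi$ be one of the $\pi_\nu$, and let $m$ be its degree. General references for what follows are \cite{RudSar} and \cite[Chapter 5]{IK}. For $\sigma>1$ the Euler product gives
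$$\log L(s,\pi)=\sum_{n\ge2}\frac{a_\pi(n)\Lambda(n)}{n^s\log n},$$
and $|a_\pi(n)|\le m$ by GRC. The function $L(s,\pi)$ is meromorphic, with at most one pole, which is simple and lies on $\sigma=1$. Its trivial zeros lie in $m$ progressions $-\mu,-\mu-2,-\mu-4,\dots$ with $\Re\mu>-\frac12$. Its non-trivial zeros $\rho$ lie on $\sigma=\frac12$ by GRH. We quote three further standard facts.

First, the Hadamard product and Stirling's formula \cite[Theorem 5.6 and Proposition 5.7]{IK} give
\begin{equation}\label{hadamard}
\Re\frac{L'}{L}(s,\pi)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}-\frac m2\log T+O(1)\qquad(\tfrac12<\sigma\le\tfrac32,\ T\le t\le2T).
\end{equation}
Second, our hypotheses imply the Lindel\"of bound
\begin{equation}\label{lindelof}
L(s,\pi)\ll_\varepsilon T^\varepsilon\qquad(\sigma\ge\tfrac12,\ T/2\le t\le3T),
\end{equation}
by \cite[Corollary 5.20]{IK} and the Phragm\'en--Lindel\"of principle. Third, under GRC, Rankin--Selberg theory gives Selberg's orthogonality relations \cite[Theorem 2.2]{MTB}: for $x\ge3$, the sum $\sum_{p\le x}a_\pi(p)\overline{a_{\pi'}(p)}/p$ is $\log\log x+O(1)$ if $\pi\cong\pi'$, and is $O(1)$ otherwise. Hence the function $a(n):=\sum_\nu k_\nu a_{\pi_\nu}(n)$ satisfies
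\begin{equation}\label{orth}
|a(n)|\le d,\qquad \sum_{p\le x}\frac{|a(p)|^2}{p}=\kappa\log\log x+O(1).
\end{equation}

\subsection{The coefficients of the product}
For a bounded function $c$ on the prime powers, define $h_c$ by
$$\sum_{n\ge1}\frac{h_c(n)}{n^s}=\exp\Big(\sum_{n\ge2}\frac{c(n)\Lambda(n)}{n^s\log n}\Big)\qquad(\sigma>1).$$
Both series converge absolutely. The function $h_c$ is multiplicative, $h_c(p)=c(p)$, and $h_{c+c'}$ is the Dirichlet convolution $h_c*h_{c'}$. Expanding the exponential shows that $|h_c|\le h_{c'}$ whenever $|c|\le c'$. The following estimate is of a standard type.

\begin{lem}\label{coefficients}
If $|c|\le A$ and $N\ge2$, then
$$\sum_{n\le N}\frac{|h_c(n)|^2}{n}\asymp_A\exp\Big(\sum_{p\le N}\frac{|c(p)|^2}{p}\Big).$$
\end{lem}

\begin{proof}
We have $|h_c(p^l)|\le h_A(p^l)=\binom{A+l-1}{l}\le(l+1)^A$. So the sum is at most $\prod_{p\le N}(1+|c(p)|^2/p+O_A(p^{-2}))$, which gives the upper bound.

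For the lower bound, let $0<\delta<1$, let $Q$ be the product of the primes $p\le N^\delta$, and put
$$W:=\sum_{n\mid Q}\frac{|h_c(n)|^2}{n}=\prod_{p\le N^\delta}\Big(1+\frac{|c(p)|^2}{p}\Big).$$
Writing $\log n=\sum_{p\mid n}\log p$ for $n\mid Q$, we find that
$$\sum_{n\mid Q}\frac{|h_c(n)|^2}{n}\log n\le W\sum_{p\le N^\delta}\frac{A^2\log p}{p}\ll A^2\delta\,W\log N.$$
If $\delta$ is small in terms of $A$, the divisors $n>N$ therefore contribute at most $W/2$ to $W$, and the sum in the lemma is at least $W/2$. This suffices, because $\sum_{N^\delta<p\le N}1/p\ll_\delta1$.
\end{proof}

In this notation our product is
$$F(s):=\prod_{\nu=1}^rL(s,\pi_\nu)^{k_\nu}=\sum_{n\ge1}\frac{h_a(n)}{n^s}\qquad(\sigma>1).$$
By GRH it continues holomorphically, without zeros, to the half-strip $\sigma>\frac12$, $T/2<t<3T$. It extends continuously to the edge $\sigma=\frac12$, since near a point $s_0$ of that edge it is a holomorphic function times $(s-s_0)^\beta$ for some $\beta\ge0$. Cauchy's theorem thus applies to rectangles in the half-strip with one side on the critical line. By \eqref{lindelof} we have $F(s)\ll T^{1/20}$ on such rectangles.

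\subsection{Selberg's kernel}
For $x\ge2$ let
$$K_x(z):=\frac{x^{2z}-x^z}{z^2\log x},\qquad v_x(u):=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}K_x(z)u^{-z}\dd z\quad(u>0).$$
The only pole of $K_x$ is a simple pole at $z=0$ with residue $1$, and
\begin{equation}\label{kernel}
|K_x(z)|\le\frac{2x^{\Re z}}{|z|^2\log x}\qquad(\Re z<0).
\end{equation}
Since $\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}y^zz^{-2}\dd z=\max(\log y,0)$, we have $0\le v_x\le1$, with $v_x(u)=1$ for $u\le x$ and $v_x(u)=0$ for $u\ge x^2$.

\section{Lower bound for moments}\label{lowersec}

Put $X:=T^{1/10}$ and $J:=\lfloor\log X\rfloor$. For integers $0\le j\le J$ define
$$b_j:=\frac{j}{\log X},\qquad F_j(t):=F(\tfrac12+b_j+it),\qquad S_j(t):=\sum_{n\le X^2}\frac{h_a(n)v_X(n)}{n^{1/2+b_j+it}}.$$
Note that $b_j\le1$ and that $T\|F_0\|^2=I(2T)-I(T)$. Setting
$$M:=\|F_0\|+1,$$
we aim to prove that $M\asymp(\log T)^{\kappa/2}$. The next lemma serves for both directions.

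\begin{lem}\label{approximation}
For $1\le j\le J$ we have $\|F_j-S_j\|\le e^{-j}M$ and $\|F_j\|\le e^jM$.
\end{lem}

\begin{proof}
Let $s=\frac12+b_j+it$ with $T\le t\le2T$. Integrating term by term,
\begin{equation}\label{perron}
S_j(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}F(s+z)K_X(z)\dd z.
\end{equation}
Here $F(s+z)\ll1$, so the part with $|\Im z|>\sqrt T$ is $O(X^2/\sqrt T)$. We move the rest to the line $\Re z=-b_j$. The pole at $z=0$ contributes $F(s)$, and the horizontal sides contribute $O(T^{1/20}X^2/T)$. Thus
$$S_j(t)-F_j(t)=\frac1{2\pi}\int_{-\sqrt T}^{\sqrt T}F_0(t+y)K_X(-b_j+iy)\dd y+O(T^{-3/10}).$$
For $|y|\le\sqrt T$, the bound $F_0\ll T^{1/20}$ gives $\|F_0(\cdot+y)\|^2\le\|F_0\|^2+O(T^{-2/5})$. Also, by \eqref{kernel},
$$\frac1{2\pi}\int_{-\infty}^\infty|K_X(-b_j+iy)|\dd y\le\frac{e^{-j}}{\pi\log X}\int_{-\infty}^\infty\frac{\textup{d}y}{b_j^2+y^2}=\frac{e^{-j}}{j}.$$
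Minkowski's inequality now gives $\|F_j-S_j\|\le e^{-j}\|F_0\|+O(T^{-1/5})$. As $e^{-j}\ge T^{-1/10}$, the first claim follows.

For the second claim, repeat the argument with the kernel $X^{-2z}K_X(z)=(1-X^{-z})/(z^2\log X)$. The left side of \eqref{perron} becomes $0$, because $v_X(nX^2)=0$ for all $n\ge1$. The residue is unchanged, the bounds for the tails and the horizontal sides remain valid, and the modulus of the kernel on $\Re z=-b_j$ is multiplied by $e^{2j}$. Hence $\|F_j\|\le e^j(\|F_0\|+O(T^{-1/5}))\le e^jM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Lemma~\ref{approximation} gives $\|S_1\|\le(e+e^{-1})M$. For $n\le X$ we have $v_X(n)n^{-b_1}\ge e^{-1}$. Hence, by \eqref{mvt}, Lemma~\ref{coefficients} and \eqref{orth},
$$M^2\gg\|S_1\|^2\gg\sum_{n\le X}\frac{|h_a(n)|^2}{n}\gg(\log T)^\kappa.$$
Since $\kappa>0$, it follows that $I(2T)\ge T(M-1)^2\gg T(\log T)^\kappa$.
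\end{proof}

\section{Upper bound for moments}\label{uppersec}

Fix an integer $B\ge4$, depending only on $d$, such that
\begin{equation}\label{B}
8d\log(1+5B)\le B.
\end{equation}
We begin with the pointwise comparison between the critical line and the $j$th line.

\begin{lem}\label{comparison}
For each $B\le j\le J$ there is a Dirichlet polynomial
$$P_j(t)=\sum_{2\le n\le T^{2B/j}}\frac{c_j(n)\Lambda(n)}{n^{1/2+it}\log n},\qquad |c_j(n)|\le d\,b_j\log n\le20Bd,$$
such that $|F_0(t)|\le e^{j/4+|P_j(t)|}\,|F_j(t)|$ for all $t\in[T,2T]$.
\end{lem}

\begin{proof}
Let $x=T^{B/j}$, so that $b_j\log x=10B$ and $2\le x\le T$. Fix $t\in[T,2T]$. We may assume that $F_0(t)\ne0$. For $0<\alpha\le b_j$ put $s=\frac12+\alpha+it$ and
$$u(\alpha):=-\Re\frac{F'}{F}(s),\qquad D(\alpha):=\sum_{n\le x^2}\frac{a(n)\Lambda(n)v_x(n)}{n^s}=-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{F'}{F}(s+z)K_x(z)\dd z.$$
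The function $F'/F=\sum_\nu k_\nu(L'/L)(\cdot,\pi_\nu)$ is meromorphic in the whole plane. Moving the contour to the left as in \cite[Theorem 14.20]{Titchmarsh}, we obtain Selberg's explicit formula
\begin{equation}\label{explicit}
-\frac{F'}{F}(s)=D(\alpha)+\sum_\nu k_\nu\sum_{\rho_\nu}K_x(\rho_\nu-s)+O\Big(\frac1{\log x}\Big),
\end{equation}
where $\rho_\nu$ runs over the non-trivial zeros of $L(s,\pi_\nu)$. The error term accounts for the trivial zeros, which contribute $\ll\sum_{n\ge0}(T+n)^{-2}/\log x$, and for any poles of the $L$-functions, which contribute $\ll x/(T^2\log x)$.

Take real parts in \eqref{explicit}, and apply first \eqref{kernel} and then \eqref{hadamard}. Since $\alpha\le1$ and $T$ is large, we get
\begin{align*}
u(\alpha)&\le\Re D(\alpha)+\frac2{\alpha\log x}\Big(\sum_\nu k_\nu\sum_{\rho_\nu}\frac{\alpha}{|s-\rho_\nu|^2}+O(1)\Big)\\
&\le\Re D(\alpha)+\frac2{\alpha\log x}\big(d\log T-u(\alpha)\big).
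\end{align*}
Solving for $u(\alpha)$ gives
$$u(\alpha)\le\frac{\alpha\log x}{2+\alpha\log x}\Re D(\alpha)+\frac{2d\log T}{2+\alpha\log x}.$$
We integrate this over $0<\alpha\le b_j$. The left side becomes $\log|F_0(t)/F_j(t)|$. The last term becomes $(2dj/B)\log(1+5B)$, which is at most $j/4$ by \eqref{B}. The remaining term becomes $\Re P_j(t)$, with
$$c_j(n):=a(n)v_x(n)\log n\int_0^{b_j}\frac{\alpha\log x}{2+\alpha\log x}\,n^{-\alpha}\dd\alpha.$$
These coefficients do not depend on $t$, vanish for $n>x^2$, and satisfy the stated bound.
\end{proof}

For $B\le j\le J$ define
$$\mathscr E_j:=\{t\in[T,2T]:|P_j(t)|>j/4\}.$$
The polynomial $P_J$ has bounded length and bounded coefficients, while $J\to\infty$ with $T$. So $\mathscr E_J$ is empty. The other sets carry only a small part of the mean square of the main term.

\begin{lem}\label{rare}
For $B\le j<J$ we have $\|S_{j+1}\mathbf 1_{\mathscr E_j}\|\ll e^{-j}(\log T)^{\kappa/2}$.
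\end{lem}

\begin{proof}
Let $\ell=\lfloor j/(4B)\rfloor$ and $R=e^{4B}$. On $\mathscr E_j$ we have $|P_j|>\ell$, and therefore $|RP_j|^\ell/\ell!\ge R^\ell\ge e^j/R$. It is thus enough to show that
$$G(t):=S_{j+1}(t)\,\frac{(RP_j(t))^\ell}{\ell!}=\sum_n\frac{g(n)}{n^{1/2+it}}$$
satisfies $\|G\|^2\ll(\log T)^\kappa$.

The length of $G$ is at most $X^2T^{2B\ell/j}\le T^{7/10}$. The coefficient of $n^{-1/2-it}$ in $S_{j+1}$ is at most $h_{|a|}(n)$ in modulus. The corresponding coefficient of $(RP_j)^\ell/\ell!$ is at most $h_{R|c_j|}(n)$ in modulus, since this polynomial is a single term of the series for $\exp(RP_j)$. Hence $|g|\le h_{|a|}*h_{R|c_j|}=h_c$, where $c:=|a|+R|c_j|$. The function $c$ is bounded by the constant $d(1+20BR)$, and
$$\sum_{p\le T}\frac{c(p)^2}{p}=\sum_{p\le T}\frac{|a(p)|^2}{p}+O\Big(b_j\sum_{p\le T^{2B/j}}\frac{\log p}{p}\Big)=\kappa\log\log T+O(1).$$
By \eqref{mvt} and Lemma~\ref{coefficients}, we conclude that $\|G\|^2\ll\sum_{n\le T}h_c(n)^2/n\ll(\log T)^\kappa$.
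\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Given $t\in[T,2T]$, let $j$ be the least integer in $[B,J]$ with $t\notin\mathscr E_j$. It exists because $\mathscr E_J$ is empty. Lemma~\ref{comparison} gives
$$|F_0(t)|\le e^{j/2}|F_j(t)|\le e^{j/2}|F_j(t)-S_j(t)|+e^{j/2}|S_j(t)|,$$
and either $j=B$ or $t\in\mathscr E_{j-1}$. Consequently, everywhere on $[T,2T]$,
$$|F_0|\le\sum_{j=B}^Je^{j/2}|F_j-S_j|+e^{B/2}|S_B|+\sum_{j=B+1}^Je^{j/2}|S_j|\mathbf 1_{\mathscr E_{j-1}}.$$
We now take norms. By Lemma~\ref{approximation}, the first sum contributes at most $M\sum_{j\ge4}e^{-j/2}\le M/2$. The middle term contributes $O((\log T)^{\kappa/2})$ by \eqref{mvt}, Lemma~\ref{coefficients} and \eqref{orth}. By Lemma~\ref{rare}, the last sum contributes $\ll(\log T)^{\kappa/2}\sum_{j}e^{-j/2}\ll(\log T)^{\kappa/2}$. Therefore
$$M-1\le\frac M2+O\big((\log T)^{\kappa/2}\big).$$
Since $F_0$ is continuous, $M$ is finite, and so $M\ll(\log T)^{\kappa/2}$. This means that $I(2T)-I(T)\ll T(\log T)^\kappa$ for all large $T$. Summing over dyadic intervals completes the proof.
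\end{proof}

\end{document}
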